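\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\range}{\operatorname{range}}
\newcommand{\Sour}{\operatorname{Sour}}
\newcommand{\Sens}{\operatorname{Sens}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\title{The Price of Removing Transfers from\\ Prior-free Collusion-proof Dynamic Mechanisms}
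\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Cso25} showed that feasible utility targets in dynamic stochastic problems can be guaranteed against collusion, exactly with transfers, and approximately without transfers if single reports have bounded effects.
We prove a transfer-free lifting theorem with no assumption on the effects of reports.
For $n$ players, $T$ periods and private types with memory $\tau\le T/n$, the error is $O\big(\sqrt{n\tau T\ln(16T/(n\tau))}\big)$, and this order is optimal for all $n$, $\tau$ and $T$.
We also find the optimal order for independently repeated games and under the bounded-effect hypothesis.
\end{abstract}

\section{Introduction}

Building on the Guaranteed Utility Mechanism (GUM) of \citet{CLRT}, \citet{Cso25} proved two prior-free lifting theorems.
Both start from target levels $f(\alpha_i,\theta_i)$ that depend on a player's weight and initial type and are jointly feasible at every type profile.
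With transfers, a truthful player can secure her target even if all the others collude against her (Theorem~4.4 there).
Without transfers (Theorem~5.7 there), she can secure it up to the error
\begin{equation}\label{eq:old}
\sqrt T\,\ln(T/\alpha_i)\Sens(\theta_i)+\range(\theta_i)\exp\Big(\frac{\Sour(\theta_i)^2}{2\alpha_i^2}\Big).
\end{equation}

The second theorem has two extra hypotheses.
One report of player $i$ may change the anticipated utility of player $j$ by at most $\Sour(\theta_i)\Sens(\theta_j)$, and the policy attaining the targets must maximize a positively weighted welfare.
The first hypothesis is a serious restriction: if a report can tip an irreversible public decision, then its effect is of order $T$.

We remove both hypotheses.
Our error is expressed by the \emph{memory} $\tau(\theta_i)\in\{1,\dots,T\}$ of the player's own type process, which measures how many periods' worth of utility it costs her to imitate another of her possible current types.
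Independent types have memory $1$, and a Markov chain with decorrelation parameter $\gamma$ has memory at most $\lceil1/\gamma\rceil$.
For $n\le T$, Theorem~\ref{thm:main} guarantees every truthful player her target up to
\begin{equation}\label{eq:new}
30\,\range(\theta_i)\sqrt{n\,\tau(\theta_i)\,T\,\ln(16T/n)} .
\end{equation}
The public state may be random, controlled and irreversible, the players may take hidden actions, and the sizes of the type spaces play no role.

The theorem is optimal in all three parameters.
The following table gives the worst-case error, up to constant factors, when one-period utilities have range at most $1$.
We prove both bounds in each row.
\begin{center}
\renewcommand{\arraystretch}{1.3}\small
\begin{tabular}{lll}
\hline
Environments & Optimal error & \\
\hline
memory at most $\tau$, with $n\tau\le T$ & $\sqrt{n\tau T\ln(16T/(n\tau))}$ & Theorem~\ref{thm:rate}\\
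independent repetitions, with $n\le e^T$ & $\sqrt{T\ln n}$ & Theorem~\ref{thm:exo}\\
bounded effects, with fixed weights and multipliers & $\sqrt{T\ln T}$ & Proposition~\ref{prop:be}\\
\hline
\end{tabular}
\end{center}
In particular, transfers can be removed from all environments of memory $\tau$ at a vanishing per-period cost if and only if $n\tau=o(T)$.
As an application, we treat the allocation of several goods per period, after answering the feasibility question left open for that problem in \citet[Question~4.9]{Cso25}.

Replacing money by repetition goes back at least to \citet{JS07}, and \citet{ET13} constructed an approximately efficient transfer-free mechanism for types following irreducible Markov chains.
Finer rates are known for a single good with independent values.
There \citet{BJ24} obtain equilibrium welfare losses ranging from order $\sqrt T$ down to polylogarithmic order when the priors are known, and \citet{Cso26} guarantees the fair floor up to $O(\sqrt T)$ for bounded distributions and $O(\ln T)$ for tame ones.
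Our lower bounds concern general targets, so they do not conflict with logarithmic errors in that special problem.

The construction draws on several known ideas.
The mechanism steers the history towards a randomly drawn vector of promised utilities by changing a few reports online, as in the computational concentration of measure of \citet{EMM20}.
Public randomness cannot be steered, and we carry the promises across it with the triangular map from the proof of the Brunn--Minkowski inequality by \citet{Kno57}.
Reports are changed by a rejection rule that reuses its uniform variable; \citet{Neal20} used such a device to cluster Metropolis rejections, and the maximal agreement couplings of \citet{Vol16} are also related.
Our main technical step is a tail bound for this clustering at every time scale (Lemma~\ref{lem:cluster}), which yields $\sqrt\tau$ in place of $\tau$.
A likelihood-ratio test, in the spirit of \citet{AGHSS}, then makes that bound robust to collusion.

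\section{Illustrative example: decisions with lasting consequences}\label{sec:example}

Let $n=2$ and $T=2m$.
In each of the first $m$ periods, player 1 privately observes a uniform sign $y_t$, the mechanism chooses a sign $x_t$, and player 1 loses $1$ if $x_t\ne y_t$.
In each of the last $m$ periods, player 2 receives $F(x_1,\dots,x_m)\in\{0,1\}$.
The targets are the expected utilities under the policy $x_t=y_t$.

If $F$ indicates even parity, then the last report changes the anticipated utility of player 2 by $m/2$.
For large $T$, the bound \eqref{eq:old} is therefore trivial for at least one player.
Yet there is an easy solution: draw a fair bit $\phi$ in advance, follow the reports, and change the last decision if this is needed to make $F=\phi$.

For an arbitrary $F$, draw $\phi$ from the law of $F(y)$ and track
\[
L_t=\frac{\P\big(F(y)=\phi\mid y_1=x_1,\dots,y_t=x_t\big)}{\P\big(F(y)=\phi\big)},
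\]
with $\phi$ held fixed.
If the mechanism keeps $L_t$ positive, then $F(x)=\phi$, so player 2 gets her target whatever player 1 does.
Our mechanism overrules a report only when it would push $L_t$ below a random threshold.
We will see that this happens rarely to a truthful player, and that the overruled reports come in bursts.

\section{The general setup}

We use the model of \citet{Cso25}, with lighter notation.
The players are $\N=\{1,\dots,n\}$, where $n\ge2$, and the periods are $0,1,\dots,T$.
Period $t$ has a public state $s_t$, private types $\theta_{i,t}$, a public decision $x_t$ and hidden private decisions $a_{i,t}$.
The state $s_0$ is fixed.
Given the past, the variables
\[
s_{t+1}\sim\mu_0(s_t,x_t),\qquad \theta_{i,t+1}\sim\mu_i(s_t,\theta_{i,t},x_t,a_{i,t})\quad(i\in\N)
\]
are independent.
There are no transfers, and the utility of player $i$ is
\[
U_i=\sum_{t=1}^T v_i(s_t,\theta_{i,t},x_t,a_{i,t}).
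\]
All spaces are standard Borel, and all functions and kernels are Borel.

The initial type $\theta_{i,0}$ is an arbitrary element of a domain $\Xi$, which may depend on $i$.
An initial type $\theta$ comes with sets $\Theta_t(\theta)$ of types possible in period $t$: here $\Theta_0(\theta)=\{\theta\}$, and every transition from $\Theta_t(\theta)$ leads to $\Theta_{t+1}(\theta)$.
We write $\range(\theta)$ for the supremum minus the infimum of $v_i$ over these types in periods $1,\dots,T$, all public states and all decisions.
We assume that it is finite.

\paragraph{Mechanisms and strategies.}
In every period, the players observe the public state and their own types and send simultaneous reports.
The mechanism, which may randomize, then makes the public decision and recommends private decisions.
A player is \emph{truthful} if she reports all her types correctly and obeys the recommendations.
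A coalition acting against $i$ may know the entire past, except that it sends its period-$t$ reports, $t\ge1$, without seeing $\theta_{i,t}$ or her report of it.
As in \citet{Cso25}, the mechanism is constructed separately for each reported initial profile, which defines the \emph{anticipated} environment.
A later report outside the announced set $\Theta_t$ is replaced by a fixed element of that set.

\begin{Def}
A target function $f:[0,1]\times\Xi\to\R$ is {\bf NTU-universally feasible} if, for every probability vector $\alpha_\N$ of weights and every initial profile, some randomized decision policy $\chi$, called a witness, gives $\E U_i\ge f(\alpha_i,\theta_{i,0})$ for all $i$.

It is {\bf implementable with error} $\Gamma$ if for every $\alpha_\N$ there is a transfer-free mechanism in which every player $i$, of any initial type $\theta$, has a strategy securing
$\E U_i\ge f(\alpha_i,\theta)-\Gamma(\theta)$
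against all initial types and all collusive strategies of the others.
This strategy may use only her own and the public history.
\end{Def}

If $f$ is implementable with error $\Gamma$, then $f-\Gamma$ is NTU-universally feasible, because all players can use their securing strategies at once.
Thus the feasibility hypothesis cannot be avoided.

\begin{Def}\label{def:memory}
The {\bf memory} $\tau(\theta)$ of an initial type of player $i$ is the least positive integer $\tau$ for which there are functions
\[
0\le d_t(s,\eta,\tilde\eta)\le\tau\cdot\range(\theta)\quad(1\le t\le T),\qquad d_{T+1}=0,
\]
with the following property.
For all $1\le t\le T$, all $\eta,\tilde\eta\in\Theta_t(\theta)$ and all $s,x,\tilde a$, one can measurably choose a private decision $a$ and a coupling $(\eta',\tilde\eta')$ of $\mu_i(s,\eta,x,a)$ and $\mu_i(s,\tilde\eta,x,\tilde a)$ such that
\begin{equation}\label{eq:memory}
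v_i(s,\tilde\eta,x,\tilde a)-v_i(s,\eta,x,a)+\E\,d_{t+1}(s',\eta',\tilde\eta')\le d_t(s,\eta,\tilde\eta),
\end{equation}
where $s'\sim\mu_0(s,x)$ is independent of the coupling.
\end{Def}

Here $d_t$ bounds what type $\eta$ loses, relative to type $\tilde\eta$, by imitating it from period $t$ on.
The choice $d_t=(T-t+1)\range(\theta)$ shows that $\tau(\theta)\le T$ always holds.
The definition involves no other player and no policy, and it does not ask the public state to forget anything.

\begin{Example}\label{ex:overlap}
Say that $\theta$ has {\bf overlap} $\gamma>0$ if the total variation distance between $\mu_i(s,\eta,x,a)$ and $\mu_i(s,\tilde\eta,x,a)$ is at most $1-\gamma$ whenever $\eta,\tilde\eta\in\Theta_t(\theta)$.
Then $a=\tilde a$, a maximal coupling and $d_t=\gamma^{-1}\range(\theta)\one\{\eta\ne\tilde\eta\}$ satisfy \eqref{eq:memory}, so $\tau(\theta)\le\lceil1/\gamma\rceil$.
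This covers independent types ($\gamma=1$) and Markov chains whose transition laws dominate $\gamma$ times the stationary law.
\end{Example}

\section{Prior-free lifting without transfers}

Our main result applies to every environment of the previous section.

\begin{Theorem}[Transfer-free lifting]\label{thm:main}
If $f$ is NTU-universally feasible and $0<\eps\le1/4$, then $f$ is implementable, by truthful strategies, with error
\[
\Gamma(\theta)=\range(\theta)\Big(35\sqrt{n\,\tau(\theta)\,T\ln(1/\eps)}+25\,\eps T\Big).
\]
\end{Theorem}

The choice $\eps=\frac14\sqrt{n/T}$ gives \eqref{eq:new}.

For the proof, fix the weights, a reported initial profile and a witness $\chi$ for it.
The mechanism keeps a \emph{record}, which is a history of the anticipated environment.
Its public components are the real ones, while its types $\tilde\theta_{j,t}$ and private decisions $\tilde a_{j,t}$ may be fictitious.
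We write the record in steps $z_1,\dots,z_K$.
The first step consists of the period-$0$ decisions, and each period $t\ge1$ contributes the $n+2$ steps
\[
s_t,\quad \tilde\theta_{1,t},\ \dots,\ \tilde\theta_{n,t},\quad (x_t,\tilde a_{1,t},\dots,\tilde a_{n,t}).
\]
The step $\tilde\theta_{j,t}$ belongs to player $j$, and the other steps are \emph{chance steps}.
Put $h_k=(z_1,\dots,z_k)$.
The transitions and $\chi$ prescribe a kernel $P_k(\cdot\mid h_{k-1})$ for each step, and hence a law $P$ of the record.
Let $F_j(h_K)\in[0,1]$ be the recorded utility of player $j$, shifted by a constant and divided by $T$ times her reported range.
If that range is $0$, put $F_j=0$.

\subsection{Promised utilities}

Call a Borel family of probability densities on $[0,1]^n$ \emph{regular} if all its values lie in $[c,1/c]$ for a single $c>0$.

\begin{Lemma}[Averaging promises]\label{lem:knothe}
Let $(p_z)$ be a regular family, and let $z$ be random.
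There are a regular density $p$ and maps $S_z:[0,1]^n\to[0,1]^n$ such that $S_z$ carries $p$ to $p_z$ and, for every $\phi\in[0,1]^n$,
\begin{equation}\label{eq:knothe}
\E_z\,S_z(\phi)=\phi,\qquad \E_z\,p_z\big(S_z(\phi)\big)^{-1/n}\le p(\phi)^{-1/n}.
\end{equation}
The construction preserves regularity and Borel dependence on further parameters.
\end{Lemma}

\begin{proof}
Factor $p_z(\phi)=\prod_{m=1}^n p_{z,m}(\phi_m\mid\phi_{<m})$ into ratios of successive marginal densities.
Define $R_z(w)=\phi$ by letting $\phi_m$ be the $w_m$-quantile of $p_{z,m}(\cdot\mid\phi_{<m})$, for $m=1,\dots,n$ in turn.
Then $R_z$ carries the uniform law to $p_z$.
Put $g_{z,m}(w_{\le m})=1/p_{z,m}(\phi_m\mid\phi_{<m})\in[c^2,c^{-2}]$.
A one-dimensional change of variables gives
\[
R_{z,m}(w)=\int_0^{w_m}g_{z,m}(w_{<m},y)\dd y .
\]
Let $R=\E_zR_z$ and $g_m=\E_zg_{z,m}$.
The same integral formula relates $R$ to the $g_m$.
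Hence, for fixed $w_{<m}$, the coordinate $R_m$ is an increasing bi-Lipschitz bijection of $[0,1]$ in the variable $w_m$.
So $R$ is a Borel bijection of the cube.
Changing variables one coordinate at a time, it carries the uniform law to the density defined by
\[
p\big(R(w)\big)=\prod_{m}g_m(w_{\le m})^{-1}\in[c^{2n},c^{-2n}].
\]
Set $S_z=R_z\circ R^{-1}$.
The identity in \eqref{eq:knothe} is immediate, and the inequality is H\"older's inequality $\E_z\prod_mg_{z,m}^{1/n}\le\prod_mg_m^{1/n}$.
Only integrals and inverses of continuous increasing functions were used, so Borel dependence is preserved.
\end{proof}

We attach a density $p_h$ to every partial record $h$, by backward induction.
Put $\beta=\eps^{n+3}$.
For a complete record, let
\[
Q_h=(1-\eps)F(h)+[0,\eps]^n,\qquad p_h=(1-\beta)\,\eps^{-n}\one_{Q_h}+\beta .
\]
If the next step $z\sim P_k(\cdot\mid h)$ belongs to a player, let $p_h=\E_z\,p_{hz}$.
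If it is a chance step, obtain $p_h$ and maps $S_{h,z}$ by applying Lemma~\ref{lem:knothe} to $(p_{hz})$.
In both cases the mean of $p_h$ is the average of the means of the $p_{hz}$.
For a complete record, the $j$th coordinate of the mean is at least $F_j(h)-\eps$.
Therefore
\begin{equation}\label{eq:mean}
\int\phi_j\,p_\emptyset(\phi)\dd\phi\ge\E_PF_j-\eps .
\end{equation}

The mechanism draws a \emph{promise} $\phi^0\sim p_\emptyset$.
It sets $\phi^k=\phi^{k-1}$ at a player's step, and $\phi^k=S_{h_{k-1},z_k}(\phi^{k-1})$ at a chance step.
With $q_k=p_{h_k}(\phi^k)/p_{h_{k-1}}(\phi^{k-1})$, define
\[
L_k=\prod_{\substack{l\le k\\ \text{player steps}}}q_l,\qquad
A_k=\prod_{\substack{l\le k\\ \text{chance steps}}}q_l^{-1/n}.
\]
Then
\begin{equation}\label{eq:identity}
p_{h_K}(\phi^K)=p_\emptyset(\phi^0)\,L_K\,A_K^{-n}.
\end{equation}
For fixed $\phi^0$, the process $L_k$ is a function of $h_k$.
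It is a positive $P$-martingale that starts at $1$ and does not move at chance steps.

\subsection{The threshold rule}

Draw a threshold $u_0$ uniformly from $(0,1)$, independently of $\phi^0$.
Chance steps follow $P_k$, conditionally on the whole past, and leave the threshold unchanged.
At a player's step the rule receives an \emph{input} $\xi$.
Write $L_k(z)$ for the value that $L_k$ would take if $z_k=z$.
\begin{itemize}
\item If $L_k(\xi)\ge u_{k-1}$, set $z_k=\xi$ and $u_k=u_{k-1}$.
\item Otherwise make a \emph{correction}: draw $(z_k,u_k)$ from the normalized restriction of $P_k(\mathrm dz\mid h_{k-1})\dd u$ to the set $\{(z,u):L_{k-1}<u\le L_k(z)\}$.
\end{itemize}
If a correction is due and this set has measure zero, then $L_k(z)=L_{k-1}$ for $P_k$-almost every $z$.
In this degenerate case we draw $z_k\sim P_k$ and keep the threshold.
For arbitrary inputs, almost surely,
\begin{equation}\label{eq:threshold}
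u_0\le u_1\le\dots\le u_k\le L_k\qquad(0\le k\le K).
\end{equation}

\begin{Lemma}[Promises are kept]\label{lem:promise}
However the inputs are chosen as the process unfolds,
\[
\E F_j\ge\E_PF_j-5\eps\quad(j\in\N),\qquad \P\big(L_K>\eps^{-2n-1}\big)\le2\eps .
\]
\end{Lemma}

\begin{proof}
The processes $\phi^k$ and $A_k$ move only at chance steps.
By \eqref{eq:knothe}, the first is a martingale and the second a positive supermartingale, for any inputs.
So $\P(A_K>1/\eps)\le\eps$.
Also $\P(p_\emptyset(\phi^0)<\eps)\le\eps$, since the cube has volume $1$.
Outside these two events, \eqref{eq:identity} and $p_{h_K}\le\eps^{-n}$ give $L_K\le\eps^{-2n-1}$.

If in addition $u_0\ge\eps$, then \eqref{eq:identity} and \eqref{eq:threshold} give $p_{h_K}(\phi^K)\ge\eps^{n+2}>\beta$.
Thus, with probability at least $1-3\eps$, we have $\phi^K\in Q_{h_K}$ and hence $F_j\ge\phi^K_j-\eps$.
It follows that $\E F_j\ge\E\phi_j^K-4\eps=\E\phi^0_j-4\eps$, and \eqref{eq:mean} finishes the proof.
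\end{proof}

Call an input \emph{faithful} if its conditional law, given everything before it, is $P_k(\cdot\mid h_{k-1})$.
Write $\P^*$ and $\E^*$ for the process in which all inputs are faithful.

\begin{Lemma}[Corrections cluster]\label{lem:cluster}
Fix a partition of the steps into $M$ intervals, and let $C$ be the number of intervals that contain a correction.
For all $c,\Lambda>0$,
\[
\P^*\big(C\ge c,\ L_K\le\Lambda\big)\le\sqrt\Lambda\,\exp\Big(-\frac{c^2}{36M}\Big).
\]
\end{Lemma}

\begin{proof}
We may assume $c\le M$, and we condition on $\phi^0$.
The degenerate case of the rule has $\P^*$-probability zero.

\emph{The law of the record.}
We claim that $(h_k,u_k)$ has law $\one\{0<u\le L_k(h)\}\,P(\mathrm dh)\dd u$.
This holds for $k=0$ and is preserved by chance steps.
At a player's step, the accepted inputs fill the region $0<u\le\min\{L_{k-1},L_k(z)\}$ with density $1$.
The rejected mass is
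\[
\int(L_{k-1}-L_k(z))_+\,P_k(\mathrm dz)=\int(L_k(z)-L_{k-1})_+\,P_k(\mathrm dz),
\]
so the corrections fill the remaining region $L_{k-1}<u\le L_k(z)$ with density $1$.
This proves the claim.
In particular, $h_K$ has $P$-density $L_K$.

\emph{A recursion over intervals.}
Fix $\rho>0$.
Let $C_b$ count the intervals with a correction among the first $b$, and let $Z_b$ be the $P$-density of the law of the record at the end of interval $b$, weighted by $(1+\rho)^{C_b}$.
Thus $Z_0=1$.
Let interval $b$ consist of the steps $k_0+1,\dots,k_1$.
For $k_0\le k\le k_1$, let $Y_k$ and $Y_k^\circ$ be the $P$-densities of the measures
\[
\E^*\big[(1+\rho)^{C_{b-1}};\ h_k\in\cdot\,\big],\qquad
\E^*\big[(1+\rho)^{C_{b-1}};\ h_k\in\cdot\,,\ \text{no correction in }(k_0,k]\big].
\]
Then $(Y_k)$ is a nonnegative $P$-martingale with $Y_{k_0}=Z_{b-1}$, and
\[
Z_b=Y_{k_1}+\rho\,(Y_{k_1}-Y^\circ_{k_1}).
\]

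Put $\underline L_k=\min_{k_0\le l\le k}L_l$.
Faithful inputs continue $h_{k_0}$ according to $P$ until the first correction, and a continuation is accepted through step $k$ exactly when $u_{k_0}\le\underline L_k$.
Hence
\[
Y_k^\circ=\int_0^{\underline L_k}\sigma(h_{k_0},u)\dd u,
\]
where $\sigma$ is the density of $(h_{k_0},u_{k_0})$ weighted by $(1+\rho)^{C_{b-1}}$.
On the other hand, a correction at step $l$ forces $L_k\ge u_l>L_{l-1}$ for all $k\ge l$, by \eqref{eq:threshold}.
A record with $L_k=\underline L_k$ therefore has no correction in $(k_0,k]$, and so $Y_k^\circ=Y_k$ almost surely on such records.
Take a step $k\in[k_0,k_1]$ at which $\underline L_{k_1}$ is attained.
Then $Y_{k_1}^\circ=Y_k^\circ=Y_k$, and consequently
\begin{equation}\label{eq:recursion}
Z_b\le Y_{k_1}+\rho\,(Y_{k_1}-\underline Y),\qquad\text{where }\underline Y=\min_{k_0\le k\le k_1}Y_k .
\end{equation}

\emph{A square-root potential.}
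Condition on $h_{k_0}$ under $P$.
If $Z_{b-1}=0$, then $Z_b=0$.
Otherwise rescale so that $Z_{b-1}=1$, and write $Y=Y_{k_1}$.
By \eqref{eq:recursion} and concavity,
\[
\sqrt{Z_b}\le\sqrt Y+\rho\,\frac{Y-\underline Y}{2\sqrt Y}\le\sqrt Y+\rho\big(\sqrt Y-\sqrt{\underline Y}\big),
\]
and the outer inequality also holds if $Y=0$.
Let $\delta=1-\E_P\sqrt Y=\frac12\E_P(1-\sqrt Y)^2$.
Doob's $L^2$ inequality for the submartingale $(1-\sqrt{Y_k})_+$ gives $\E_P(1-\sqrt{\underline Y})\le2\sqrt{2\delta}$.
Hence the conditional expectation of $\sqrt{Z_b}$ is at most
\[
1-\delta+2\rho\sqrt{2\delta}\le1+2\rho^2 .
\]
Iterating, $\E_P\sqrt{Z_M}\le e^{2\rho^2M}$.

The $P$-density of $\P^*(C\ge c,\ h_K\in\cdot)$ is at most $L_K$ and at most $(1+\rho)^{-c}Z_M$, so it is at most their geometric mean.
Using $\ln(1+\rho)\ge\rho-\rho^2/2$ and $c\le M$, we obtain
\[
\P^*(C\ge c,\ L_K\le\Lambda)\le\sqrt\Lambda\,(1+\rho)^{-c/2}e^{2\rho^2M}
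\le\sqrt\Lambda\,\exp\Big(-\frac{c\rho}2+\frac94\rho^2M\Big).
\]
Choose $\rho=c/(9M)$.
\end{proof}

\subsection{Protection against collusion}

Lemma~\ref{lem:cluster} assumes that everybody is faithful, whereas a coalition could try to provoke corrections of a truthful player.
The next lemma prevents this.

\begin{Lemma}[Suspension]\label{lem:suspend}
Consider a finite sequence of moves with prescribed kernels, each belonging to chance or to one of $n$ players.
Let $\mathcal B$ be an event of probability at most $\eps^{n+1}$ under these kernels.
Now let the players propose their own moves.
On seeing a proposal we may suspend its author, in which case this move and all her later moves are drawn afresh from the prescribed kernels.
There is a suspension rule such that
\begin{enumerate}
\item $\mathcal B$ has probability at most $2\eps$, however the proposals are chosen;
\item a player whose proposals have the prescribed conditional laws is suspended with probability at most $\eps$, whatever the others do.
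\end{enumerate}
\end{Lemma}

\begin{proof}
At a partial history, let $G$ be $\eps^{n+1}$ plus the probability of $\mathcal B$ when the remaining moves follow their kernels.
Each move multiplies $G$ by a positive factor whose mean under the prescribed kernel is $1$.
Let $\Pi_j$ be the product of the factors of the accepted proposals of player $j$.
Suspend her when a proposal would raise $\Pi_j$ above $1/\eps$.

The product $\Pi_0$ of all other factors has expectation $1$, since those moves follow their kernels.
At the end,
\[
\one_{\mathcal B}\le G\le2\eps^{n+1}\,\Pi_0\Pi_1\cdots\Pi_n\le2\eps\,\Pi_0,
\]
which proves item 1.
For a player as in item 2, the product of the factors of her proposals, up to and including the first refused one, is a nonnegative martingale starting at $1$.
It exceeds $1/\eps$ with probability at most $\eps$ by the maximal inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
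Let $\tau_j$ be the memory of the initial type reported by $j$.
Divide the periods $1,\dots,T$ into $M_j=\lceil T/\tau_j\rceil\le2T/\tau_j$ consecutive \emph{$j$-blocks} of length at most $\tau_j$.
Let $C^j$ be the number of $j$-blocks containing a correction, and put
\[
c_j=12\sqrt{nM_j\ln(1/\eps)},\qquad
\mathcal B=\big\{L_K\le\eps^{-2n-1}\text{ and }C^j\ge c_j\text{ for some }j\big\}.
\]
By Lemma~\ref{lem:cluster}, $\P^*(\mathcal B)\le n\,\eps^{-n-1/2}\eps^{4n}\le\eps^{n+1}$.
We apply Lemma~\ref{lem:suspend} to the process $\P^*$.
The players' moves are the inputs.
The draw of $(\phi^0,u_0)$, the chance steps and the draws used in corrections belong to chance.

\emph{The mechanism.}
In period $0$, it draws $(\phi^0,u_0)$ and makes and recommends the decisions of $\chi$.
In period $t\ge1$, it records $s_t$ and proceeds as follows.
\begin{enumerate}
\item For $j=1,\dots,n$ in turn, it converts the report of $j$ into a proposal $\xi_{j,t}$.
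For $t=1$ the proposal is the report.
For $t>1$ it is drawn from the conditional law of $\tilde\eta'$, given that $\eta'$ equals the report, in the coupling chosen for $j$ in period $t-1$.
The suspension rule turns the proposal into an input, and the threshold rule turns the input into $\tilde\theta_{j,t}$.
\item It draws $(x_t,\tilde a_{1,t},\dots,\tilde a_{n,t})$ by applying $\chi$ to the record, and makes the decision $x_t$.
\item For each $j$, it applies Definition~\ref{def:memory} with $\eta$ equal to her report, $\tilde\eta=\tilde\theta_{j,t}$ and $\tilde a=\tilde a_{j,t}$.
It recommends the resulting $a$ and keeps the coupling for the next period.
\end{enumerate}
The public transition depends on public variables only, so all chance steps follow their kernels under all strategies.

\emph{The recorded utility.}
Fix a truthful player $i$, with range $r$ and memory $\tau$, and any behavior of the others.
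Let $\tilde U_i$ be her recorded utility.
Since $\chi$ is a witness, Lemma~\ref{lem:promise} gives
\begin{equation}\label{eq:recorded}
\E\tilde U_i\ge f(\alpha_i,\theta_{i,0})-5\eps Tr .
\end{equation}
Given the past, $\theta_{i,t}$ is independent of $s_t$ and of the others' period-$t$ reports, and its law is the first marginal of her coupling.
So $\xi_{i,t}$ has the second marginal, which is the prescribed kernel.
Thus her proposals are faithful.

Call an $i$-block \emph{spoiled} if $\tilde\theta_{i,t}\ne\xi_{i,t}$ in one of its periods.
Fewer than $c_i$ blocks are spoiled unless $i$ is suspended, $\mathcal B$ occurs, or $L_K>\eps^{-2n-1}$.
By Lemmas~\ref{lem:promise} and~\ref{lem:suspend}, these events have total probability at most $5\eps$.
The expected number of spoiled blocks is therefore at most $c_i+5\eps M_i$.

\emph{The true utility.}
Let $\Delta_t\le r$ be her recorded valuation minus her true valuation in period $t$.
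Put $D_t=d_t(s_t,\theta_{i,t},\xi_{i,t})\in[0,\tau r]$ and $D_{T+1}=0$.
Then
\[
\tilde U_i-U_i=D_1+\sum_{t=1}^T(\Delta_t+D_{t+1}-D_t).
\]
Call period $t$ \emph{clean} if $\tilde\theta_{i,t'}=\xi_{i,t'}$ for all $t'\le t$ in its block.
This is known at the end of period $t$, and by \eqref{eq:memory} the term of a clean period has nonpositive conditional expectation.
The other periods form final segments of the spoiled blocks.
On such a segment the $D_t$ telescope, so its terms sum to at most $2\tau r$.
Hence
\[
\E(\tilde U_i-U_i)\le\tau r+2\tau r\,(c_i+5\eps M_i)
\le r\Big(\tau+24\sqrt{2n\tau T\ln(1/\eps)}+20\eps T\Big).
\]
Since $\tau\le\sqrt{n\tau T\ln(1/\eps)}$ and $1+24\sqrt2<35$, the theorem follows from \eqref{eq:recorded}.
\end{proof}

\section{Optimal errors}

The lower bounds of this section are proved in Appendix~\ref{app:lower}.
They hold for all mechanisms and all securing strategies, even when the initial type profile is commonly known.
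We write $\asymp$ for equality up to absolute constant factors.

For $1\le\tau\le T$, let $\mathcal E(n,\tau,T)$ be the infimum of the constants $\Gamma$ such that every NTU-universally feasible target is implementable with error $\Gamma$, in every environment whose initial types have range at most $1$ and memory at most $\tau$.

\begin{Theorem}[The price of removing transfers]\label{thm:rate}
For all $n\ge2$, $T\ge2$ and $1\le\tau\le T$,
\[
\mathcal E(n,\tau,T)\asymp
\begin{cases}
\sqrt{n\tau T\,\ln\dfrac{16T}{n\tau}} & \text{if } n\tau\le T,\\[8pt]
T & \text{if } n\tau>T.
\end{cases}
\]
\end{Theorem}

\begin{proof}[Proof of the upper bound]
If $n\tau\le T$, use Theorem~\ref{thm:main} with $\eps=\frac14\sqrt{n\tau/T}$.
The bound $\mathcal E\le T$ holds for any mechanism.
\end{proof}

\subsection{Exogenous types}

The logarithm of $T$ disappears when decisions have no lasting consequences.
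Call an environment \emph{exogenous} if it has no public state, no private decisions and finitely many public decisions, and the types evolve independently of the decisions.

\begin{Theorem}\label{thm:exo}
In an exogenous environment in which all initial types have overlap $\gamma$, every NTU-universally feasible target is implementable with error
\[
3\gamma^{-1}(1+\ln n)\sqrt T\cdot\range(\theta).
\]
For independent periods ($\gamma=1$), the error can be taken to be $\sqrt{8T\ln n}\cdot\range(\theta)$, and the worst-case error for ranges at most $1$ is $\asymp\min\{T,\sqrt{T\ln n}\}$.
\end{Theorem}

\begin{proof}[Proof of the upper bounds]
We combine the sequential accounting of GUM with exponential weights.
Normalize the valuations to $[0,1]$ in the anticipated environment, and let $f_{i,t}\in[0,1]$ be the expected period-$t$ valuation of $i$ under a witness.
For a probability vector $\lambda$ and a type profile $\eta$, put
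\[
W(\lambda,\eta)=\max_x\sum_i\lambda_iv_i(\eta_i,x),\qquad
\overline W_t(\lambda)=\E W(\lambda,\theta_{\N,t})\ge\sum_i\lambda_if_{i,t},
\]
\[
H_t(\lambda,\eta)=\sum_{t'=t+1}^T\Big(\E\big[W(\lambda,\theta_{\N,t'})\mid\theta_{\N,t}=\eta\big]-\overline W_{t'}(\lambda)\Big).
\]
Note that $H_0=H_T=0$.

Let $\widehat\theta_t$ be the period-$t$ report profile, and let $\lambda_1$ be uniform.
In period $t$, make a decision attaining $W(\lambda_t,\widehat\theta_t)$.
The function $g_t=W(\lambda_t,\cdot)-\overline W_t(\lambda_t)+H_t(\lambda_t,\cdot)$ has mean $H_{t-1}(\lambda_t,\widehat\theta_{t-1})$ under the transition from $\widehat\theta_{t-1}$.
Substitute the reports into $g_t$ one by one, and let $\delta_{i,t}$ be the change in this mean caused by the report of $i$.
Two copies of her type process can be coupled to differ after $l$ periods with probability at most $(1-\gamma)^l$, so $|\delta_{i,t}|\le\lambda_{i,t}/\gamma$.
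For a parameter $\kappa>0$, define
\[
r_{i,t}=v_i(\widehat\theta_{i,t},x_t)-f_{i,t}-\delta_{i,t}/\lambda_{i,t},\qquad
\lambda_{i,t+1}\propto\lambda_{i,t}\,e^{-\kappa r_{i,t}} .
\]
Then $|r_{i,t}|\le G:=1+1/\gamma$, and
\begin{equation}\label{eq:drift}
\sum_i\lambda_{i,t}r_{i,t}\ge H_{t-1}(\lambda_t,\widehat\theta_{t-1})-H_t(\lambda_t,\widehat\theta_t).
\end{equation}

The oscillation of $W(\lambda',\cdot)-W(\lambda,\cdot)$ is at most $\|\lambda'-\lambda\|_1$.
Coupling all $n$ type processes, we see that $H_t$ is $J$-Lipschitz in $\lambda$, where
\[
J=\sum_{l\ge1}\min\{1,n(1-\gamma)^l\}\le(1+\ln n)/\gamma .
\]
Moreover $\|\lambda_{t+1}-\lambda_t\|_1\le\kappa G$, because the $\ell_1$-norm of the derivative of the update in $\kappa$ is a mean absolute deviation of $(r_{i,t})_i$.
So the right-hand sides of \eqref{eq:drift} sum to at least $-\kappa JGT$.
The exponential weights inequality \citep[Theorem~2.2]{CBL06} states that
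\[
\sum_t\sum_j\lambda_{j,t}r_{j,t}-\sum_tr_{i,t}\le\frac{\ln n}\kappa+\frac{\kappa G^2T}2
\]
for every $i$ and every sequence of vectors in $[-G,G]^n$.
Optimizing $\kappa$ gives, for all reports,
\[
\sum_tr_{i,t}\ge-\sqrt{2(G^2+2JG)\,T\ln n}.
\]
If $i$ is truthful, then $\E(\delta_{i,t}/\lambda_{i,t})=0$, so the square root bounds her normalized error.
For $\gamma=1$ we have $G=2$ and $J=0$.
In general $G^2+2JG\le4(2+\ln n)/\gamma^2$.
\end{proof}

\subsection{Bounded effects}

Effects may be bounded even when the memory is long, so we also treat the hypothesis of \citet{Cso25} itself.
The externality $\gamma_{i\to j,t}$ is the change in the expected recorded utility of $j\ne i$, under $P$, caused by the step $\tilde\theta_{i,t}$.
The triple $(f,\Sour,\Sens)$ is \emph{universally feasible} if witnesses can be chosen so that always $|\gamma_{i\to j,t}|\le\Sour(\theta_{i,0})\Sens(\theta_{j,0})$.
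The upper bound below is the budget argument of \citet{CLRT} and \citet{Cso25} with different budgets.
We include it because it needs no supporting weights and has the optimal order.

\begin{Proposition}\label{prop:be}
Let $(f,\Sour,\Sens)$ be universally feasible, let the weights be positive, and let $S>0$.
There is a transfer-free mechanism in which every truthful player with $\Sour(\theta_{i,0})\le\alpha_iS$ secures her target up to
\[
S\,\Sens(\theta_{i,0})\sqrt{2T\ln(T/\alpha_i)}+\range(\theta_{i,0}).
\]
An error of order $\sqrt{T\ln T}$ can be necessary with two players, ranges $1$ and $\Sour=\Sens=1$.
\end{Proposition}

For bounded $\Sour$ and fixed weights, a constant $S$ covers all types.
The choice $S=\sqrt{2\ln T}$ covers every type for which \eqref{eq:old} is below the trivial bound $T\range(\theta_i)$.

\begin{proof}[Proof of the upper bound]
Record the reports and follow the witness.
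Suspend $i$, as in Lemma~\ref{lem:suspend}, when her report would bring the sum of her externalities on some $j$ below
\[
-B_{ij}=-\alpha_iS\,\Sens(\widehat\theta_{j,0})\sqrt{2T\ln(T/\alpha_j)} .
\]
For a truthful $i$, consider first the run in which she is exempt from suspension.
Her recorded utility is then her true utility.
Its anticipated value has mean-zero increments at her own steps, at chance steps and at simulated steps.
The accepted reports of the others lower it by at most $\sum_{j\ne i}B_{ji}$ in total, which is bounded by the first error term.
By the maximal Azuma--Hoeffding inequality, she exceeds one of her budgets with probability at most $\sum_j\alpha_j/T\le1/T$.
Otherwise the two runs agree, so ending the exemption costs her at most $\range(\theta_{i,0})$.
\end{proof}

\section{A quantitative application: several goods per period}

Suppose that in each period $\ell$ identical goods can be given to different players.
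The values are nonnegative and follow exogenous Markov chains.
Let $D_t(\theta)$ be the law of the period-$t$ value of initial type $\theta$.
The fair floor of \citet{Cso25} can be written as
\[
f^*(a,\theta)=\sum_{t=1}^T\varphi\big(a,D_t(\theta)\big),\qquad
\varphi(a,D)=\int_0^\infty a\big(1-{\rm F}_D(y)^{1/a}\big)\dd y,
\]
where ${\rm F}_D$ is the distribution function and $\varphi(0,D)=0$.
Question~4.9 there asks whether the weights can be multiplied by $\ell$ when there are $\ell$ goods.
They can, and the proof needs only finite expectations.

\begin{Proposition}\label{prop:goods}
With $\ell$ goods, $f^*(\min\{1,\ell\alpha\},\theta)$ is NTU-universally feasible.
\end{Proposition}

\begin{proof}
Omit the players of weight zero and put $a_i=\min\{1,\ell\alpha_i\}$, so that $\sum_ia_i\le\ell$.
We first show that if $X$ is a sum of independent indicators that vanish with probabilities $q_i$, then
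\begin{equation}\label{eq:goods}
\E\min\{\ell,X\}\ge\sum_ia_i\big(1-q_i^{1/a_i}\big).
\end{equation}
The argument is pipage rounding \citep{AS04}, with a concavity property also used by \citet{DRY11}.
By continuity, assume that $z_i:=q_i^{1/a_i}>0$.
Hold $z$ fixed, let $q_i=z_i^{a_i}$, and view the left side minus the right side of \eqref{eq:goods} as a function $\Phi(a)$ on $\{a\in[0,1]^n:\sum_ia_i\le\ell\}$.
It vanishes at the integer points.
Since $\min\{\ell,\cdot\}$ is increasing and concave, the left side depends on any two of the probabilities as $c_0-c_1(q_i+q_j)-c_2q_iq_j$ with $c_1,c_2\ge0$.
So $\Phi$ is concave in $(a_i,a_j)$.
If two coordinates are fractional, move them with a constant sum, in a direction that ends with no larger $\Phi$, until one is integral.
A single fractional coordinate can likewise be moved to $0$ or $1$.
We reach an integer point, which proves \eqref{eq:goods}.

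Now fix a period with values $V_i\sim D_i$, and numbers $\beta_i\ge0$.
Apply \eqref{eq:goods} to the events $\{\beta_iV_i>y\}$ and integrate over $y>0$.
This shows that the expected sum of the $\ell$ largest $\beta_iV_i$ is at least $\sum_i\beta_i\varphi(a_i,D_i)$.
The expected utility vectors of randomized allocation rules form a convex set, which is compact by weak-$*$ compactness of the rules.
By separation, one of them dominates $(\varphi(a_i,D_i))_i$.
Use such a rule in every period.
\end{proof}

For bounded values, Theorem~\ref{thm:exo} now secures these levels without transfers up to $O(\gamma^{-1}\sqrt T\ln n)$ times the range, if all chains have overlap $\gamma$.
Without a common $\gamma$, Theorem~\ref{thm:main} still gives each player the bound \eqref{eq:new}, however slowly the others' chains mix.

\section{Open questions}

For exogenous chains, Theorem~\ref{thm:main} has the better dependence on $\gamma$, and Theorem~\ref{thm:exo} the better dependence on $n$ and $T$.
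We do not know whether the two can be combined.

\begin{Question}
Is the error $O\big(\sqrt{T\ln n/\gamma}\big)$ attainable in all exogenous environments with overlap $\gamma$ and ranges at most $1$?
\end{Question}

Our mechanism is defined by backward induction over all records, and we make no claim about its running time.

\begin{Question}
Can the error of Theorem~\ref{thm:main} be attained in polynomial time, given a simulator for the witness and the couplings?
\end{Question}

\appendix

\section{Proofs of the lower bounds}\label{app:lower}

In each example, every player has a single initial type, and only player 1 receives private information.
We fix a mechanism and securing strategies with error $\Gamma\ge0$.
Player 1 may \emph{feed} her securing strategy with types of her own choice in place of her true ones.
The guarantees of the other players must hold against every such deviation.
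Unless stated otherwise, expectations refer to the play in which she feeds her true types and everybody follows the securing strategies.

\subsection{Proof of the lower bound in Theorem~\ref{thm:rate}}

Assume first that $q:=T/(n\tau)\ge1$, and put
\[
k=\lfloor n/2\rfloor,\qquad B=1+\lfloor\tfrac14\log_{16}q\rfloor,\qquad m=\Big\lfloor\frac{T}{2\tau kB}\Big\rfloor,\qquad H=\lfloor T/2\rfloor .
\]
Since $B\le q$, we have $m\ge1$, and hence $m\ge T/(4\tau kB)$.
Also $k\ge n/3$ and $H\ge T/3$.

\paragraph{The environment.}
The game begins with $kBm$ stages of $\tau$ periods each, which take at most $T/2$ periods.
At the start of stage $r$, player 1 observes a fresh uniform sign $y_r$, which remains her type throughout the stage.
The mechanism then chooses a sign $x_r$, and the public state stores it.
If $x_r\ne y_r$, player 1 loses $1/2$ in every period of the stage.

Group the stages into blocks of $m$ consecutive stages, labelled in lexicographic order by $(p,b)$, where $1\le p\le k$ and $1\le b\le B$.
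Let $Y_{p,b}$ be the majority of the decisions in block $(p,b)$, with ties broken by the first of them, and put
\[
F_p=\sum_{b=1}^B4^{-b}Y_{p,b}\in[-\tfrac13,\tfrac13].
\]
In each of the last $H$ periods, player $2p-1$ receives $F_p$ and player $2p$ receives $-F_p$.
All other valuations are zero.

All ranges are at most $1$, and that of player 1 is at least $1/2$.
Her memory is at most $\tau$: take $d_t$ to be $\frac12\one\{\eta\ne\tilde\eta\}$ times the number of periods left in the stage, including the current one, and couple the fresh signs to be equal.
The policy $x_r=y_r$ gives everybody expected utility $0$, so the target $f=0$ is feasible.

\paragraph{Reports have little influence on $F_p$.}
Given the fed signs $y_1,\dots,y_r$ and the decisions $x_1,\dots,x_{r-1}$, the mechanism and the securing strategies determine a conditional law of $x_r$.
Thus feeding is a finite decision problem for player 1.
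Fix $p$.
Let $V_r$ be the largest conditional expectation of $F_p$ that she can attain after stage $r$, and let $V_r'$ be the same quantity after $y_r$ is fed but before $x_r$ is chosen.
Then $\delta_r:=V_{r-1}-V_r'\ge0$, and $V_r-V_r'$ has conditional mean zero.

Let $J$ be the number of stages with $x_r\ne y_r$.
The guarantee of player $2p$ gives $\E F_p\le V_0\le\Gamma/H$, and that of player $2p-1$ gives $\E F_p\ge-\Gamma/H$.
The guarantee of player 1 is $H\E F_1-\frac\tau2\E J\ge-\Gamma$.
Therefore, with $A=\sum_r\delta_r$,
\begin{equation}\label{eq:lb1}
\E A=V_0-\E F_p\le6\Gamma/T,\qquad \tau\,\E J\le4\Gamma .
\end{equation}
Given the history up to $y_r$, the expectation of $\sum_{r'\ge r}\delta_{r'}$ equals $V_{r-1}$ minus the conditional expectation of $F_p$, so it is at most $2/3$.
Hence
\begin{equation}\label{eq:lb2}
\E A^2\le2\,\E\sum_r\delta_r\sum_{r'\ge r}\delta_{r'}\le\tfrac43\,\E A\le8\Gamma/T .
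\end{equation}

\paragraph{Every block has many mismatches.}
Let block $(p,b)$ consist of the stages $r_0+1,\dots,r_1$.
Let $S$ be the sum of its signs $y_r$, and let $J_{p,b}$ be the number of its mismatches.
The variables $y_r$ and $V_r-V_r'$ are martingale differences revealed at different times, so they are orthogonal.
Also $S$ is independent of the history up to $r_0$.
By \eqref{eq:lb2} and the Cauchy--Schwarz inequality,
\[
\E(SV_{r_1})=-\E\Big(S\sum_{r_0<r\le r_1}\delta_r\Big)\le\sqrt{8m\Gamma/T}.
\]
On the other hand, $V_{r_1}$ differs from $\sum_{b'\le b}4^{-b'}Y_{p,b'}$ by at most $4^{-b}/3$, and the terms with $b'<b$ are independent of $S$.
Thus
\[
\E(SY_{p,b})\le\tfrac13\E|S|+4^B\sqrt{8m\Gamma/T}.
\]
The sum of the decisions in the block differs from $S$ by at most $2J_{p,b}$, so $SY_{p,b}\ge|S|-4J_{p,b}$.
H\"older's inequality gives $\E|S|\ge(\E S^2)^{3/2}(\E S^4)^{-1/2}\ge\sqrt m/2$.
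Combining these bounds,
\[
4\,\E J_{p,b}\ge\sqrt m\,\Big(\tfrac13-4^B\sqrt{8\Gamma/T}\Big).
\]

If $\Gamma\le16^{-B}T/288$, then $\E J_{p,b}\ge\sqrt m/24$ for all $kB$ blocks, and \eqref{eq:lb1} gives $\Gamma\ge\tau kB\sqrt m/96$.
In every case, therefore,
\[
\Gamma\ge\min\Big\{\frac{16^{-B}T}{288},\ \frac{\sqrt{n\tau TB}}{96\sqrt{12}}\Big\}.
\]
Here $16^{-B}\ge q^{-1/4}/16$ and $B\asymp\ln(16q)$.
Both terms are thus at least an absolute constant times $T\sqrt{\ln(16q)/q}=\sqrt{n\tau T\ln(16q)}$, as required.

If $n\tau>T$, use this example with $n'=\min\{n,T\}$ players and memory $\tau'=\lfloor T/n'\rfloor\le\tau$, and add players whose valuations are zero.
Then $1\le T/(n'\tau')<2$, so the bound is of order $T$.\qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:exo}}

In each period, player 1 observes a fresh uniform $y_t\in\{-1,1\}^{\N\setminus\{1\}}$, and the decision $x_t$ lies in the same set.
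Player 1 receives $-\one\{x_t\ne y_t\}$, and player $j\ne1$ receives $x_{t,j}/2$.
The target $0$ is feasible.
If $J$ counts the periods with $x_t\ne y_t$, then $\E J\le\Gamma$.

Player 1 can feed any fixed sequence $y$.
The guarantee of $j$ therefore gives, for every $y$,
\[
-2\Gamma\le\E\Big(\sum_tx_{t,j}\Bigm|y\Big)\le\sum_ty_{t,j}+2\,\E(J\mid y).
\]
Hence $4\Gamma\ge\E\max_{j\ne1}\big(-\sum_ty_{t,j}\big)_+$.

To bound this maximum, split the periods into $b\le T$ nearly equal blocks.
There is an absolute $c\in(0,1)$ such that each block sum is at most $-c\sqrt{T/b}$ with probability at least $c$.
So each of the $n-1$ independent walks ends at or below $-c\sqrt{bT}$ with probability at least $c^b$.
For $b=\min\{T,\,1+\lfloor\log_{1/c}(n-1)\rfloor\}$, one of them does so with probability at least $1-e^{-c}$.
Thus $\Gamma$ is at least a constant times $\min\{T,\sqrt{T\ln n}\}$.\qed

\subsection{Proof of the lower bound in Proposition~\ref{prop:be}}

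Let $m=\lfloor T/2\rfloor$.
In each of the first $m$ periods, player 1 observes a fresh uniform sign $y_t$, and the mechanism chooses a sign $x_t$.
Her type also remembers whether a mismatch has occurred.
If it has, she loses $1$ in each of the last $m$ periods.
In each of those periods, player 2 receives $\frac1m\min\{0,\sum_{t\le m}x_t\}$.

The policy $x_t=y_t$ attains the targets $0$ and $-\sqrt m$, and all its externalities have absolute value at most $1$.
Suppose that player 1 feeds a sequence with $\sum_ty_t\le-2(\Gamma+\sqrt m)$.
The utility of player 2 is never positive, so her guarantee forces a mismatch with probability at least $1/2$.
The guarantee of player 1 then gives
\[
\Gamma\ge\frac m2\,\P\Big(\sum_{t\le m}y_t\le-2(\Gamma+\sqrt m)\Big).
\]
If $\Gamma\le c'\sqrt{m\ln m}$ for a small absolute $c'$ and $m$ is large, then the block estimate of the previous subsection, with $b=\lfloor\frac14\log_{1/c}m\rfloor$, shows that this probability is at least $m^{-1/4}$.
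This gives $\Gamma\ge m^{3/4}/2$, a contradiction.\qed

\end{document}
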